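\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\P{\mathrm{P}}
\def\E{\mathrm{E}}
\def\1{\mathbf{1}}
\def\la{\lambda}
\def\cC{\mathcal{C}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\stmt#1{\par\medskip\noindent\textbf{#1:} }
\def\pf{\par\smallskip\noindent\textit{Proof.} }
\def\qed{\hfill$\square$\par\medskip}

\begin{document}

\title{Universality of the Longest Increasing Subsequence\\ under Limited Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The distribution function $F_2$ arose as the limit law of the largest
eigenvalue in the GUE~\cite{airy}, but it also governs models that contain no
matrix. Tracy and Widom close their survey of this {\em universality\/}~\cite{tw}
with the theorem of Baik, Deift and Johansson~\cite{bdj}: the length of the
longest increasing subsequence of a uniform permutation of $N$ numbers, centered
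and scaled, has limit law $F_2$. The theorem has since been extended to other
measures, for example to conjugation invariant ones with few
cycles~\cite{kammoun}. Here we assume only that any $k$ values of the permutation
have their uniform joint law. We show that $k=N^{0.33}$ suffices, although the
subsequence being measured has about $2N^{1/2}$ terms.

Which statistics survive such a weakening has been studied for
percolation~\cite{bgp} and for random graphs~\cite{an}. The standard general
tool is Bazzi's theorem~\cite{bazzi,razborov}, which treats a disjunction of $M$
terms when $k$ is of order $\log^2M$. In our problem $\log M\ge\sqrt N$, so it
gives nothing. We know of no earlier limit law for the longest increasing
subsequence under limited independence.

The exponent $1/3$ is a natural barrier. The fluctuations have relative size
$N^{-1/3}$, and in a general longest path problem $k$-wise independence permits
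a relative bias of order $1/k$. To see this, put $2^{k+1}$ strings of $k+1$ fair
bits in parallel. For large $k$ the largest sum has mean at least $k+\frac12$.
If each string is conditioned to have an odd number of zeros, the bits stay
$k$-wise independent and the largest sum is at most $k$. Copies placed in series
accumulate this bias. To pass the barrier we must use the geometry of the plane,
which improves $1/k$ to $k^{-67/66+o(1)}$.

In section 2 we state the theorem and recast it as a last passage problem. In
section 3 we introduce a signed kernel that serves in place of a coupling with
the uniform measure. Section 4 contains the geometric estimates, and in section
5 we combine the two.

\section{Random Permutation Models}
Let $\ell_N(\pi)$ be the length of the longest increasing subsequence of
$\pi\in S_N$, and let $\sigma$ be uniform on $S_N$. Recall that
\[
F_2(s)=\exp\Bigl(-\int_s^\infty(x-s)\,u(x)^2\,dx\Bigr),\qquad
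u''=xu+2u^3,\qquad u(x)\sim\mathrm{Ai}(x)\ \ (x\to\infty).
\]
From~\cite{bdj} we use the convergence in law of
$(\ell_N(\sigma)-2\sqrt N)/N^{1/6}$ to $F_2$, and the tail bounds stated in its
introduction, which give
\be
\P\bigl(|\ell_N(\sigma)-2\sqrt N|\ge tN^{1/6}\bigr)\le Ce^{-ct^{3/5}}
\qquad(t\ge0).\label{tail}
\ee
A random permutation $\pi$ is {\em $k$-wise uniform\/} if its values at any $k$
positions have the same joint law as those of $\sigma$.

\stmt{Theorem}
Let $0<\kappa\le1/3$ and $\zeta>\frac12-\frac{67}{66}\kappa$. Let
$k\ge N^\kappa$, and suppose that $\pi$ is $k$-wise uniform, or that $\pi$ is
the relative order of $N$ uniform variables on $[0,1]$ that are $k$-wise
independent. There is $c=c(\kappa,\zeta)>0$ such that for
$N\ge N_0(\kappa,\zeta)$ and all real $a$,
\[
\P\bigl(\ell_N(\sigma)\le a-N^\zeta\bigr)-N^{-c}\le\P\bigl(\ell_N(\pi)\le a\bigr)
\le\P\bigl(\ell_N(\sigma)\le a+N^\zeta\bigr)+N^{-c}.
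\]
If $\kappa>22/67=0.3283\ldots$ we may take $\zeta<1/6$, and then for all real $s$
\[
\lim_{N\to\infty}\P\Bigl(\frac{\ell_N(\pi)-2\sqrt N}{N^{1/6}}\le s\Bigr)=F_2(s).
\]

There are $k$-wise uniform families of only $N^{O(k)}$ permutations~\cite{klp},
and the theorem applies to each. It also applies to the fractional parts of
$\theta_0+\theta_1i+\cdots+\theta_{k-1}i^{k-1}$, $1\le i\le N$, with independent
uniform $\theta_j\in[0,1]$. We do not claim that $22/67$ is optimal, and we
prove no lower bound on $k$.

\subsection{Words and Passage Times}
Put $n=\sqrt N$ and $\la=\log N$, and let $q\in[N^3,2N^3)$ be a power of two. A
{\em word\/} is an element of $\{0,\ldots,q\}^N$. If $\pi$ is $k$-wise uniform,
take an independent uniform word, sort its letters as $V_1\le\cdots\le V_N$, and
set $X_i=V_{\pi(i)}$. For $\pi=\sigma$ this is a uniform word, so in general the
$X_i$ are $k$-wise independent and uniform. In the second case of the theorem we
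obtain such an $X$ by rounding. In both cases the letters are distinct with
probability at least $1-1/N$. It therefore suffices to compare the longest
nondecreasing subsequences of $X$ and of a uniform word.

Represent a word $x$ by the points $((i-\frac13)/n,\,x_in/q)$ in $[0,n]^2$. The
first coordinate is {\em time\/} and the second is {\em height\/}. Heights will
always be multiples of $n/q$. A {\em chain\/} is a set of points whose heights
are nondecreasing in time, and $L(x;S)$ is the size of the largest chain in a
set $S$. A {\em vertex\/} is a pair (time, height) whose time is not that of a
point.

For vertices $u\le v$, a {\em path\/} from $u$ to $v$ is a nondecreasing height
function $\gamma$ joining them. Its {\em weight\/} is the number of points on
its graph. The largest weight $L(x;u,v)$ equals $L(x;S)$ for the rectangle $S$
with corners $u,v$. We put $L(x;u,v)=-\infty$ if there is no path. Then
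\[
L(x;u,v)=\max_z\,\bigl(L(x;u,z)+L(x;z,v)\bigr),
\]
where $z$ runs over the vertices at any fixed intermediate time. We write $L(x)$
when $u=(0,0)$ and $v=(n,n)$, and we omit $x$ when the word is understood.

\subsection{Scales}
Fix $\alpha,\alpha'>0$ with $33\alpha'<\alpha<\kappa$ and
$\alpha+\alpha'/2>\frac12-\zeta$. A length is {\em dyadic\/} if it has the form
$n/2^j$. Choose dyadic lengths $d,\rho,R$ within a factor two of
$N^{15\alpha'}$, $N^{\alpha}$, $N^{\alpha+\alpha'}$ respectively, and put
\[
b=R/\rho,\qquad T=\lceil4\la^6b\rceil,\qquad\Delta=\lceil\la^5\sqrt{3b}\,\rceil,
\qquad m=\lceil\la^5\rceil,\qquad r_0=\lfloor\la^6\rho\rfloor .
\]
For dyadic $r$, the {\em $r$-lines\/} are the vertical lines at times divisible
by $r$. They cut the time axis into {\em $r$-intervals\/} and the square into
{\em $r$-slabs\/}.

Throughout, $N$ is large and $c,C$ are positive constants that may change from
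line to line. We write $A\lesssim B$ for $A\le\la^CB$. An event is
{\em negligible\/} if its probability is at most $e^{-c\la^5}$. There are only
polynomially many rectangles that differ in the possible points they contain, so
union bounds over rectangles preserve negligibility.

\section{The Truncated Resampling Kernel}
Let $Z$ be a uniform word, and obtain $Y$ from $Z$ by resampling each letter
independently with probability $1/\rho$. Put $Q\psi(x)=\E(\psi(Y)\mid Z=x)$.
Write $|f|_X$ and $|f|_Z$ for the $L^2$ norms of $f(X)$ and $f(Z)$.

A function has {\em degree\/} at most $j$ if it is a sum of functions of at most
$j$ letters each. Let $\Pi$ be the orthogonal projection, for $|\cdot|_Z$, onto
the functions of degree at most $k'=\lfloor k/2\rfloor-1$. The only property of
$X$ we use is that functions of degree at most $k$ have the same mean under $X$
and $Z$. In particular $|f|_X=|f|_Z$ when $f$ has degree at most $k'+1$.

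Let $K(x,y)$ be the kernel of $\Pi Q$. For a function $H$ of two words define
the seminorm
\[
\|H\|=\sup_{|\psi|\le1}\Bigl|\sum_yK(\cdot,y)H(\cdot,y)\psi(y)\Bigr|_X .
\]
For $|f|,|g|\le1$ and for any maps $\tau,\tau'$ into a finite set,
\be
\|f(x)g(y)H\|\le\|H\|,\qquad\|\1\{\tau(x)=\tau'(y)\}H\|\le\|H\|.\label{mult}
\ee
The first inequality is clear. The second follows from it, because the indicator
is the mean of $\epsilon_{\tau(x)}\epsilon_{\tau'(y)}$ for independent random
signs $\epsilon$.

A set of pairs of words is {\em null\/} if its indicator has seminorm at most
$e^{-c\la^3}$. A product set contained in a null product set is null, and so is
a disjoint union of $e^{O(\la^2)}$ null sets.

\stmt{Lemma 1}
For any sets of words $A,B$ we have
$\P(X\in A)+\P(Y\in B)\le1+2\|\1_{A\times B}\|$.
\pf
Let $p=\P(Y\in B)$ and $f=\Pi Q\1_B$. Then $\E f(X)=p$ and $|f|_X^2\le p$.
Splitting $\E f(X)$ according to whether $X\in A$ gives
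\[
p\le\sqrt{p\,\P(X\notin A)}+\|\1_{A\times B}\|
\le\tfrac12\bigl(p+\P(X\notin A)\bigr)+\|\1_{A\times B}\|.
\]
\qed

\subsection{Short Chains}
Call $\1\{L(x;S)\ge\ell\}$ a {\em short indicator\/} if $\ell\le r_0$. The set
$S$ is arbitrary. For functions built from short indicators, $K$ acts like the
true coupling of $Z$ and $Y$. The proof uses random restrictions as
in~\cite{lmn}, the passage from a product space to a cube of~\cite{bow}, and the
halving recursion of Savitch~\cite{savitch}.

\stmt{Lemma 2}
Let $H(x,y)=\sum_jf_j(x)g_j(y)$, where each $f_j$ is a product of at most
$\la^{10}$ short indicators and $\sum_j\sup|g_j|\le e^{\la^{10}}$. Then
\[
\|H\|\le\bigl(\E H(Z,Y)^2\bigr)^{1/2}+e^{-N^c}.
\]
\pf
Call an indicator $F$ {\em narrow\/} if every word with $F=1$ has at most $r_0$
letters that force $F=1$. Let $\mathcal G_j$ consist of the functions
$G\cdot Q\psi$, where $|\psi|\le1$ and $G$ is a product of at most $j$ narrow
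indicators or complements of narrow indicators. We first show that
\be
|(1-\Pi)g|_Z\le e^{-N^c}\qquad(g\in\mathcal G_j,\ j\le\la^{11}).\label{low}
\ee

Take independent uniform words $Z^0,Z^1$. For $\omega\in\{0,1\}^N$ let
$Z^\omega$ have $i$th letter $Z_i^{\omega_i}$. Leave each $\omega_i$ free with
probability $\theta=1/(10r_0)$, and fix the others uniformly at random. Let
$\tilde g$ be $g(Z^\omega)$ as a function of the free bits, and let
$\mathcal W_l(g)$ be the expected sum of its squared Fourier coefficients at
level $l$. If $g=\sum_Ig_I$ is the orthogonal (Hoeffding) decomposition over
sets $I$ of indices, then
\be
\sum_l\mathcal W_l(g)\,s^l=\sum_I|g_I|_Z^2\,(1-\theta/2+\theta s/2)^{|I|}.\label{thin}
\ee
Indeed, for $0\le s\le1$ both sides equal $\E g(Z)g(Z')$, where $Z'$ arises from
$Z$ by resampling each letter with probability $\theta(1-s)/2$. Both sides are
polynomials in $s$.

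Put $t=\lfloor N^{(\kappa-\alpha)/2}\rfloor$. Since
$(Q\psi)_I=(1-1/\rho)^{|I|}\psi_I$ and $\theta\le1/\rho$, taking $s=2$ gives
$\sum_{l>t}\mathcal W_l(Q\psi)\le2^{-t}$. A narrow indicator is, as a function
of $\omega$, a disjunction of terms of width at most $r_0$. H{\aa}stad's
switching lemma (see~\cite[\S4.4]{odonnell}) says that its restriction has
decision tree depth less than $t$, except with probability
$(5\theta r_0)^t=2^{-t}$. So $\tilde G$ has degree at most $jt$ except with
probability $j2^{-t}$. As $|G|,|Q\psi|\le1$, we get
\[
\sum_{l>(j+1)t}\mathcal W_l(g)\le(j+1)2^{-t}.
\]
For $|I|>k'$, a binomial variable with parameters $|I|,\theta/2$ exceeds
$(j+1)t$ with probability at least $1/2$. Hence (\ref{thin}) gives
$|(1-\Pi)g|_Z^2\le2(j+1)2^{-t}$, which proves (\ref{low}).

Now set $D_j(F)=\sup_{g\in\mathcal G_j}|F\,\Pi g-\Pi(Fg)|_X$. If $F$ is an
indicator depending on one letter, the function inside the norm has degree at
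most $k'+1$ and equals $(1-\Pi)(Fg)-F(1-\Pi)g$. So $D_j(F)\le2e^{-N^c}$ for
$j+1\le\la^{11}$. Clearly $D_j(1-F)=D_j(F)$. If $F'$ or $1-F'$ is narrow, then
adding and subtracting $F\,\Pi(F'g)$ gives
\be
D_j(FF')\le D_j(F')+D_{j+1}(F).\label{leibniz}
\ee

A chain of length $\ell$ with given first and last points exists exactly when,
for some choice of the two middle points, chains of lengths $\lceil\ell/2\rceil$
and $\lfloor\ell/2\rfloor$ exist with the corresponding ends. Thus a short
indicator is computed from one-letter indicators by a formula of depth
$O(\la^2)$, with binary AND and OR gates, all of whose subformulas are narrow.
Applying (\ref{leibniz}) at each gate, and then to the product $f_j$, gives
$D_0(f_j)\le e^{-N^c}$ with a smaller $c$.

Finally, up to an error $e^{-N^c}$ in $|\cdot|_X$,
\[
\sum_yK(\cdot,y)H(\cdot,y)\psi(y)=\sum_jf_j\,\Pi Q(g_j\psi)\quad\mbox{equals}\quad
\Pi\sum_jf_j\,Q(g_j\psi).
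\]
The last sum is $\E(H(Z,Y)\psi(Y)\mid Z=\cdot\,)$. So the norm of its projection
is at most $(\E H(Z,Y)^2)^{1/2}$.
\qed

\subsection{Long Chains}
In the true coupling, gains and losses cancel.

\stmt{Lemma 3}
For any $S$ and $r\ge\rho$, the event that $L(Z;S)\le r$ and
$L(Z;S)-L(Y;S)\ge\la^5\sqrt{r/\rho}$ is negligible. The same holds with $Z$ and
$Y$ exchanged.
\pf
Select a longest chain of $Z$ in $S$ by a fixed rule. If it has at most $r$
points, then off a negligible event at most $M=\la^5r/\rho$ of them are
resampled. Condition on the set of resampled indices and on all other letters.
Then $Z$ and $Y$ are independent with the same product law.

Let $\mathcal A=\{L\le a-\la^5\sqrt{r/\rho}\}$. Let $\mathcal B$ be the set
where $L=a$ and the selected chain has at most $M$ resampled indices. A word in
$\mathcal A$ differs from one in $\mathcal B$ in at least $\la^5\sqrt{r/\rho}$ of
those indices. So each word in $\mathcal B$ has convex distance at least
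$s=\la^{5/2}$ from $\mathcal A$. Talagrand's inequality~\cite{talagrand} gives
$\P(\mathcal A)\P(\mathcal B)\le e^{-s^2/4}$. Sum over $a$. The last assertion
holds because $(Z,Y)$ is exchangeable.
\qed

For $K$ we first prove a bound with no cancellation. It corresponds to the bias
$1/k$ of the introduction. The splitting into product sets follows Karchmer and
Wigderson~\cite{kw}.

\stmt{Lemma 4}
If $|a-a'|>\la^6(1+\min(a,a')/\rho)$, then for all $u\le v$ the set
$\{L(x;u,v)=a\}\times\{L(y;u,v)=a'\}$ is null.
\pf
We claim that for $\ell\le2^j\lceil\rho\rceil$ the set
\[
\{L(x;u,v)\ge\ell\}\times\{L(y;u,v)<\ell-2^j\la^5\}
\]
has seminorm at most $N^{Cj}e^{-c\la^5}$, and likewise with $x$ and $y$
exchanged. For $j=0$ this follows from Lemma 2, since a given chain of at most
$\lceil\rho\rceil$ points loses more than $\la^5$ of them only on a negligible
event.

For $j\ge1$, partition the words $x$ according to a vertex $z$ with
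$L(x;u,z)\ge\lceil\ell/2\rceil$ and $L(x;z,v)\ge\lfloor\ell/2\rfloor$.
Polynomially many $z$ suffice. Since $L(y;u,z)+L(y;z,v)\le L(y;u,v)$, one of the
two terms falls short of its target by more than $2^{j-1}\la^5$. Partition the
words $y$ accordingly. Each resulting product set lies in one of the sets at
level $j-1$. The exchanged case is the same, and the claim follows.

Take $\ell=\max(a,a')$ and the least admissible $j$. Then $j=O(\la)$, and the
hypothesis gives $|a-a'|>\la^5(1+2\ell/\rho)\ge2^j\la^5$.
\qed

\section{Geometry of Long Chains}
We use three properties of a word, (R1)--(R3). Each fails for $Z$ only on a
negligible event. The first two fail for $X$ with probability at most
$e^{-c\la^3}$.

\subsection{Straightness}
\begin{itemize}
\item[(R1)] For all $u\le v$ spanning a rectangle of area $A$,
\[
|L(u,v)-2\sqrt A|\le\la^{10}\bigl(1+A^{1/6}+A^{1/2}/\rho\bigr).
\]
\end{itemize}
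For $Z$, the number of points in the rectangle is binomial with mean $A+O(1)$.
Breaking ties at random gives a uniform permutation of these points. This
changes $L$ by at most the number of repeated letters, which is at most $\la^5$
off a negligible event. By (\ref{tail}), the error in (R1) is then at most
$C\la^9(1+A^{1/6})$ off a negligible event. Lemmas 1 and 4 transfer this bound to
$X$, at the cost of the last term in (R1).

\stmt{Lemma 5}
Assume (R1). Let $u,v$ lie on the two sides of an $r$-slab, $r\ge d$, and let
the chord $uv$ have slope $\varsigma\in[\frac12,2]$. Let $\gamma$ be a path from
$u$ to $v$ of weight at least $L(u,v)-d^{1/3}$. Then on each $r'$-interval
$[s,s+r']$ of this slab, with $d\le r'\le r$,
\[
|\gamma(t)-\gamma(s)-\varsigma(t-s)|\lesssim r'^{\,2/3}+r'\rho^{-1/2}.
\]
\pf
Every piece of $\gamma$ has weight within $d^{1/3}$ of the optimum between its
ends. Suppose the chord of $\gamma$ over $[s,s+r']$ has slope in $[\frac13,3]$.
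Let $(t,\gamma(t))$ lie at the fractions $\xi,\xi'$ of the width and height of
the rectangle spanned by this chord. We have
\[
\sqrt{\xi\xi'}+\sqrt{(1-\xi)(1-\xi')}\le\sqrt{1-(\xi-\xi')^2}.
\]
So (R1), applied to this rectangle and the two smaller ones, gives
$|\xi-\xi'|\lesssim r'^{\,-1/3}+\rho^{-1/2}$. This bounds the distance from the
chord. Taking $t$ to be the midpoint, it also bounds the change of slope in
passing to either half. Start from $uv$ and sum over the $O(\la)$ halvings. The
total change is $o(1)$, so the slopes stay in $[\frac13,3]$.
\qed

A {\em block\/} is a pair of vertices $(u,v)$ on consecutive $R$-lines whose
chord has slope within $\rho^{-1/3}$ of $1$. A {\em route\/} is a sequence of
blocks, each starting where the previous one ends. Under (R1) a block has
$L(u,v)\le3R$. By Lemma 5 with $r=n$, $L(x)$ is then the maximum of
$\sum L(u,v)$ over the routes from $(0,0)$ to $(n,n)$.

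Since $8T\le d^{1/3}$, Lemma 5 also provides dyadic lengths $w,\Lambda$, with
$d^{2/3}\le w\lesssim d^{2/3}$ and $\rho^{2/3}\le\Lambda\lesssim\rho^{2/3}$, that
have the following property. Under (R1), every path across a block with weight
at least $L(u,v)-8T$ satisfies
\be
|\gamma(t)-\gamma(s)-(t-s)|\le
\begin{cases}w&\mbox{on each $d$-interval $[s,s+d]$,}\\
\Lambda&\mbox{on each $\rho$-interval $[s,s+\rho]$.}\end{cases}\label{straight}
\ee
Let $W$ be dyadic with $20bw\le W<40bw$. Then $W\lesssim N^{11\alpha'}$, so
$W\rho^{-1/3}\le N^{-c}$.

\subsection{Coalescence}
\begin{itemize}
\item[(R2)] Let $I_0,\ldots,I_m$ be intervals of length at most $W$ on
consecutive $\rho$-lines. Suppose each lower endpoint exceeds the previous one by
an amount within $2\Lambda$ of $\rho$. Then for some $l$, the function $L(u,v)$
has the form $f(u)+g(v)$ on $I_{l-1}\times I_l$.
\end{itemize}
Consider intervals $[u,u']$ and $[v,v']$ on the two sides of a $\rho$-slab, with
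$u'$ no higher than $v$. Their {\em defect\/} is
\[
L(u,v)+L(u',v')-L(u,v')-L(u',v).
\]
It is a nonnegative integer, since the pointwise minimum and maximum of two paths
have the same total weight as the paths themselves. (This is the familiar
quadrangle inequality; see, e.g.,~\cite{bgh}.) The defect is additive under
subdivision of either interval. So zero defect implies the form $f(u)+g(v)$.

Each interval in (R2) lies in one of the intervals
$J_i=[iW,(i+2)W]\subset[0,n]$. For the word $Z$ and a fixed slab, let $\phi_j$ be
the mean of $L(u,v)$ when $v$ is higher than $u$ by $jW$. It does not depend on
the height of $u$. The sequence $\phi_j$ is concave, because its second
differences are mean defects with the sign reversed.

By (R1), $\phi_j=2\sqrt{\rho jW}+O(\la^{10}\rho^{1/3})$ for
$|jW-\rho|\le5\Lambda$. Compare with the chords over the two outer intervals of
length $\Lambda$. Concavity gives
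\[
|\phi_{j+1}-\phi_j-W|\lesssim W\rho^{-1/3}\qquad(|jW-\rho|<4\Lambda).
\]
The mean defect of $(J_i,J_{i+j})$ is $2\phi_j-\phi_{j+2}-\phi_{j-2}$. Its sum
over $|jW-\rho|\le3\Lambda$ telescopes and is $\lesssim W\rho^{-1/3}$, hence at
most $1/2$. Different slabs are independent. So the expected number of sequences
of $m+1$ intervals $J_i$, with such displacements and with all $m$ defects
positive, is at most $N2^{-m}$. This proves (R2) for $Z$.

For $X$, fix one of the $e^{O(\la^6)}$ sequences. Consider the event that its
$4m$ corner passage times are less than $r_0$ and all its defects are positive.
The indicator is a signed sum of $e^{O(\la^6)}$ products of at most $4m$ short
indicators. Apply Lemma 2 to it, taking $\psi=1$ in the seminorm. Its probability
for $X$ is at most twice that for $Z$, plus $2e^{-2N^c}$. Sum over the sequences.
Under (R1) the corner passage times are all less than $r_0$, so (R2) follows for
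$X$.

\subsection{Gaps}
Divide the plane into {\em small squares\/} of side $\delta$, where $\delta$ is a
small constant.
\begin{itemize}
\item[(R3)] Every chain of $\ell=\lceil d\rceil$ points in a square of side $3d$
has at least $d/3$ pairs of consecutive points whose rectangle contains a small
square.
\end{itemize}
If a chain violates this, then at least $\ell/2$ of its steps advance by at most
one small square in some coordinate. These steps, their coordinates and their
increments can be specified in at most $5^\ell$ ways. There remain at most
$3\ell/2$ increments, with sum at most $7\ell/\delta$. So there are at most
$CN(C\delta^{-3/2})^\ell$ possible sequences of small squares. Each is occupied
by distinct points of $Z$ with probability at most $(2\delta^2)^\ell$. For small
$\delta$ the total probability is negligible.

\subsection{Near Ties}
Fix a word and a block $(u,v)$. A vertex $z$ on a $\rho$-line strictly between
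$u$ and $v$ is {\em competitive\/} if
\[
L(u,z)+L(z,v)\ge L(u,v)-3T.
\]
The block is {\em rigid\/} if on each such line the competitive vertices have
diameter at most $10w$. Otherwise it is {\em fragile\/}. Let $L^+$ be the
maximum, over routes from $(0,0)$ to $(n,n)$, of
\[
\sum\bigl(L(u,v)+T\,\1\{(u,v)\mbox{ is fragile}\}\bigr).
\]

Ganguly and Hammond~\cite{gh} deduce the stability of geodesics under resampling
from the rarity of near ties. We need rarity along all routes at once. We obtain
it by adding points to a thin cell, in the spirit of the isolation
lemma~\cite{mvv} and of the perturbation argument of~\cite{dep}.

\stmt{Lemma 6}
Let $\Omega$ be the event that $Y$ satisfies (R1) and (R3). Then
\[
\E\bigl[(L^+(Y)-L(Y))\1_\Omega\bigr]\lesssim\frac n{\rho\sqrt b}.
\]
\pf
A {\em pair\/} consists of two paths from $(0,0)$ to $(n,n)$ through the vertices
of the same route. Its {\em score\/} is the sum of the two weights, plus a reward
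$8T$ for each $R$-slab in which the paths are more than $10w$ apart on some
$\rho$-line. Let $M$ be the maximal score.

In each fragile block we can send the two paths through distant competitive
vertices. This loses at most $6T$ and earns $8T$, so $2L^+\le M$. Let $\nu$ be
the number of $\rho$-lines on which a chosen optimal pair is more than $10w$
apart. Then $M\le2L+8T\nu$, and so
\be
L^+-L\le4T\nu.\label{nu}
\ee
In each block, both paths of an optimal pair have weight at least $L(u,v)-8T$,
since otherwise we could improve the score. Under (R1) they therefore satisfy
(\ref{straight}), and each collects between $d$ and $3d$ points in every
$d$-slab.

For an interior $\rho$-line at time $s$ and an integer $l$, define the
{\em cell\/}
\[
\cC=\{(t,h):\ s<t<s+d,\ \ (l-1)w\le h-(t-s)<(l+2)w\}.
\]
Its {\em base\/} is the interval $[lw,(l+1)w)$ on that line. We keep only the
cells contained in the square. By (\ref{straight}), their bases cover all heights
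at which an optimal pair can cross the line. Let $M_\cC$ be the maximal score of
a pair whose graphs avoid $\cC$. Define two disjoint events:
\begin{itemize}
\item $V_\cC$: $M_\cC<M-16T$.
\item $E_\cC$: (R1) and (R3) hold, $M_\cC\ge M-16T$, and a path of some optimal
pair crosses the base of $\cC$.
\end{itemize}
Suppose an optimal pair $(\gamma,\gamma')$ is more than $10w$ apart at time $s$,
and $\gamma$ crosses the base of $\cC$. Then $\gamma'$ avoids $\cC$. Replacing
$\gamma$ by $\gamma'$ in that $R$-slab costs at most $16T$. Hence
$\nu\le\sum_\cC\1_{E_\cC}$ on $\Omega$. On $V_\cC$, every optimal pair meets
$\cC$. Hence $\sum_\cC\1_{V_\cC}\le Cn/\rho$ on $\Omega$.

Fix $\cC$. There are $dn+O(1)$ indices with times in $(s,s+d)$, and each has the
same number of letters that put its point in $\cC$. Give each of these indices a
uniform letter inside $\cC$ and a uniform letter outside $\cC$, and order the
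indices at random. Let $Y^j$ use the inside letters for the first $j$ of them and
the outside letters for the rest. All other letters are uniform and do not depend
on $j$. Then $Y$ has the law of $Y^\eta$ for an independent binomial variable
$\eta$, whose mean satisfies $\mu\sim3wd=o(n)$. Note that $M_\cC(Y^j)$ is
nonincreasing in $j$. Put
\[
j_1=\lceil\la wT\rceil,\qquad j_2=\lfloor\sqrt\mu/\la^3\rfloor,\qquad\mbox{so that}\quad
j_1/j_2\lesssim b\,d^{-1/6}\le Cb^{-3/2}.
\]
We claim that, off a negligible event, for all $j\le2\mu$,
\be
Y^j\in E_\cC\quad\Longrightarrow\quad Y^{j'}\in V_\cC\ \mbox{ for all }\
j+j_1\le j'\le j+j_2.\label{iso}
\ee

Condition on $Y^j\in E_\cC$, and take an optimal pair whose path $\gamma$ crosses
the base. By (R3) there are at least $d/3$ small squares, in distinct gaps
between the points that $\gamma$ collects during $(s,s+d)$. The path can be
rerouted through any part of a gap without loss of weight. So by (\ref{straight})
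these squares lie in $\cC$.

Now increase $j$ one step at a time. Only $o(n)$ indices have been used, and each
small square spans about $\delta n$ indices. So while fewer than $d/6$ of our
squares have been hit, each new point hits another one with conditional
probability at least $c/w$. Off a negligible event, $20T$ squares are hit within
$j_1$ steps. The pair collects at most $6d$ of the $dn+O(1)$ indices. So off a
negligible event, at most $\la^5$ of its points are moved within $j_2$ steps.
Rerouting $\gamma$ inside $(s,s+d)$ changes no reward. Therefore
\[
M(Y^{j'})\ge M(Y^j)+20T-2\la^5>M_\cC(Y^{j'})+16T,
\]
which proves (\ref{iso}).

When (\ref{iso}) holds, any $j_2$ consecutive integers below $2\mu$ include at
most $j_1$ values of $j$ with $Y^j\in E_\cC$. Also, $|\eta-\mu|\le\la^3\sqrt\mu$
off a negligible event. For $j$ in this range and $j\le j'\le j+j_2$, the ratios
of successive binomial probabilities give $\P(\eta=j)\le C\P(\eta=j')$. Average
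(\ref{iso}) over $j'$, sum over $j$ with weights $\P(\eta=j)$, and exchange the
two sums. We obtain
\[
\P(E_\cC)\le C\,\frac{j_1}{j_2}\,\P(V_\cC)+e^{-c\la^5}.
\]
Summing over the polynomially many cells gives
$\E(\nu\1_\Omega)\lesssim(n/\rho)b^{-3/2}$. Since $T\lesssim b$, the lemma follows
from (\ref{nu}).
\qed

\section{Universality}
\subsection{Rigid Blocks}
Across a block, Lemma 4 allows a discrepancy $T$, which is roughly $b$. For a
rigid block we recover the cancellation of Lemma 3 and reduce this to roughly
$\sqrt b$.

\stmt{Lemma 7}
Fix a block $(u,v)$. Let $A$ be the set of words satisfying (R1) and (R2). Let
$B$ be the set of words satisfying (R1) for which the block is rigid. If
$|a-a'|>2\Delta$, the following set is null:
\[
\{x\in A:L(x;u,v)=a\}\times\{y\in B:L(y;u,v)=a'\}.
\]
\pf
Number the $\rho$-lines of the block $0,\ldots,b$. Consider the partitions of the
heights into consecutive intervals of length $W$, one partition for each shift.
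Since $W>10bw$, each $y\in B$ has a shift for which, on every interior line, all
competitive vertices lie in a single interval. There are polynomially many
shifts, so we may fix one and shrink $B$ accordingly.

For $y\in B$ call these intervals $\tau'(y)=(I_1,\ldots,I_{b-1})$, and put
$I_0=\{u\}$ and $I_b=\{v\}$. An optimal path for $y$ passes through all of them.
By (\ref{straight}), they are therefore spaced as in (R2). For any word $x$,
select an optimal path from $u$ to $v$ by a fixed rule. Let $z_j(x)$ be its
vertex on line $j$, and let $\tau(x)$ list the intervals containing these
vertices.

\smallskip
{\em Disagreement.} Suppose $\tau_j(x)\ne\tau'_j(y)$, and put $z=z_j(x)$. Then $z$
is optimal for $x$ but not competitive for $y$. So one of $L(u,z)$, $L(z,v)$,
$L(u,v)$ differs by more than $T\ge\la^6(1+3b)$ between the two words. For $x\in A$
all three are at most $3R$. Partition according to $z$, $\tau'_j(y)$ and these
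six values. By Lemma 4, the part of $A\times B$ where $\tau_j(x)\ne\tau'_j(y)$ is
null. Now write
\[
\1\{\tau(x)\ne\tau'(y)\}=\sum_j\1\{\tau_i(x)=\tau'_i(y)\mbox{ for all }i<j\}\,
\1\{\tau_j(x)\ne\tau'_j(y)\}.
\]
By (\ref{mult}), the part of $A\times B$ where $\tau(x)\ne\tau'(y)$ is null.

\smallskip
{\em Agreement.} For $i\le j$, let $S_{ij}$ be the union over $i<l\le j$ of the
rectangles lying between lines $l-1$ and $l$ with heights in
$[\min I_{l-1},\max I_l]$. The intervals $I_l$ are disjoint and increasing, so
\[
L(x;S_{ij})=\max_{v_l\in I_l}\ \sum_{i<l\le j}L(x;v_{l-1},v_l).
\]
If $L$ has the form $f+g$ on $I_{l-1}\times I_l$, then for $i<l\le j$ this maximum
is a function of $i$ plus a function of $j$. Put $i(j)=\max(0,j-m-1)$. For
$x\in A$, property (R2) then gives
\[
L(x;S_{0j})-L(x;S_{0,j-1})=L(x;S_{i(j),j})-L(x;S_{i(j),j-1}).
\]
By (R1), the two passage times on the right are less than $r_0$. Let
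$\bar L=\min(L,r_0)$. For $y\in B$ and any $x$, define
\[
\Phi(x,y)=\sum_{j=1}^b\bigl(\bar L(x;S_{i(j),j})-\bar L(x;S_{i(j),j-1})\bigr),
\]
where the regions are built from $\tau'(y)$. We have shown that
\be
\Phi(x,y)=L(x;S_{0b})=L(x;u,v)\qquad\mbox{if $x\in A$, $y\in B$ and $\tau(x)=\tau'(y)$.}
\label{local}
\ee

Each term of $\Phi$ depends on $y$ only through at most $m+2$ intervals, and
$\bar L$ is a sum of $r_0$ short indicators. So $\Phi$ is a signed sum of
$e^{O(\la^6)}$ products of a short indicator of $x$ with an indicator of $y$.
Hence Lemma 2 applies to
\[
H(x,y)=\1_B(y)\bigl(\Phi(x,y)-L(y;u,v)\bigr)^p,\qquad p=\lceil\la^3\rceil .
\]

We estimate $H$ in the true coupling. Off a negligible event, $Z\in A$ and $Y$
satisfies (R1). By Lemma 3 with $r=3R$, we may also assume that all passage times
within the block differ by at most $\Delta\le T$ between $Z$ and $Y$. Each
$z_j(Z)$ is then competitive for $Y$. So if $Y\in B$, then $\tau(Z)=\tau'(Y)$,
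and (\ref{local}) gives $|H(Z,Y)|\le\Delta^p$. Since always $|H|\le N^{2p}$,
\[
\E H(Z,Y)^2\le\Delta^{2p}+N^{4p}e^{-c\la^5}\le2\Delta^{2p}.
\]
Therefore $\|H\|\le2\Delta^p$.

Let $\mathcal R$ be the product set in the statement. By (\ref{local}),
$H=(a-a')^p$ on the part of $\mathcal R$ where $\tau(x)=\tau'(y)$. By
(\ref{mult}), that part has seminorm at most
$2\Delta^p/|a-a'|^p\le2^{1-p}$, so it is null. The rest of $\mathcal R$ is null by
the disagreement step and (\ref{mult}).
\qed

\subsection{Proof of the Theorem}
Restrict $x$ to words satisfying (R1) and (R2), and $y$ to words satisfying (R1).
For a block put
\[
\varepsilon(y;u,v)=2\Delta+T\,\1\{(u,v)\mbox{ is fragile for }y\}.
\]
For vertices $u,v$ joined by some route, let $G(x;u,v)$ and $G^\pm(y;u,v)$ be the
maxima, over such routes, of the sums of $L(x;\cdot)$ and of
$L(y;\cdot)\pm\varepsilon(y;\cdot)$ respectively. These are integers of at most
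polynomial size.

Suppose $u,v$ lie on the two sides of a $2^jR$-slab. We claim that for every
integer $a$ the two sets
\be
\{G(x;u,v)>a\}\times\{G^+(y;u,v)\le a\},\qquad
\{G(x;u,v)<a\}\times\{G^-(y;u,v)\ge a\}\label{final}
\ee
have seminorm at most $N^{C(j+1)}e^{-c\la^3}$. For $j=0$, partition by the two
passage times and by whether the block is rigid. Then use Lemma 7 for a rigid
block and Lemma 4 for a fragile one.

For $j\ge1$, consider the first set. Partition the words $x$ according to an
optimal vertex $z$ on the middle line and the value $a_1=G(x;u,z)$. Then
$G(x;z,v)>a-a_1$. Since $G^+(y;u,z)+G^+(y;z,v)\le a$, either
$G^+(y;u,z)\le a_1-1$ or $G^+(y;z,v)\le a-a_1$. This gives polynomially many
product sets, each contained in one at level $j-1$. For the second set, let $y$
choose the middle vertex and argue in the same way. The claim follows. As
$j=O(\la)$, the sets (\ref{final}) are null.

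Now take $u=(0,0)$ and $v=(n,n)$. Then $G(x)=L(x)$, and a route has $n/R$ blocks.
We have $G^+(y)=L^+(y)+2\Delta n/R$. Along a route that attains $L(y)$, the
fragile blocks contribute at most $L^+(y)-L(y)$ to the sum of the $\varepsilon$'s.
Thus
\[
|G^\pm(y)-L(y)|\le L^+(y)-L(y)+2\Delta n/R .
\]
Here $\Delta n/R\lesssim n/(\rho\sqrt b)\le CN^{1/2-\alpha-\alpha'/2}$, and this
exponent is less than $\zeta$. We may assume $\zeta>0$, as
$\frac12-\frac{67}{66}\kappa>0$. By Lemma 6 and Markov's inequality, both
$G^\pm(Y)$ are within $N^\zeta/2$ of $L(Y)$ with probability at least $1-N^{-c}$.

Apply Lemma 1 to the two null sets (\ref{final}). The restrictions on $x$ and $y$
cost at most $e^{-c\la^3}$ in probability. We obtain, for every integer $a$,
\begin{align*}
\P\bigl(L(Y)\le a-N^\zeta/2\bigr)&\le\P\bigl(L(X)\le a\bigr)+N^{-c},\\
\P\bigl(L(Y)\ge a+N^\zeta/2\bigr)&\le\P\bigl(L(X)\ge a\bigr)+N^{-c}.
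\end{align*}
By section 2.1, $L(X)$ and $L(Y)$ have the laws of $\ell_N(\pi)$ and
$\ell_N(\sigma)$ up to $1/N$ in total variation. This gives the inequalities of
the theorem.

Finally, $\frac12-\frac{67}{66}\kappa<\frac16$ exactly when $\kappa>22/67$. In
that case the limit law follows from that of $\ell_N(\sigma)$ and the continuity
of $F_2$.
\qed

\begin{thebibliography}{99}
\bibitem{an} N.~Alon and A.~Nussboim, $k$-wise independent random graphs,
arXiv:0804.1268.
\bibitem{bdj} J.~Baik, P.~Deift and K.~Johansson, On the distribution of the
length of the longest increasing subsequence of random permutations,
{\em J.~Amer.\ Math.\ Soc.} {\bf 12}, 1119 (1999).
\bibitem{bgh} R.~Basu, S.~Ganguly and A.~Hammond, Fractal geometry of Airy$_2$
processes coupled via the Airy sheet, {\em Ann.\ Probab.} {\bf 49} (2021).
\bibitem{bazzi} L.~Bazzi, Polylogarithmic independence can fool DNF formulas,
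{\em SIAM J.~Comput.} {\bf 38}, 2220 (2009).
\bibitem{bgp} I.~Benjamini, O.~Gurel-Gurevich and R.~Peled, On $k$-wise
independent distributions and Boolean functions, arXiv:1201.3261.
\bibitem{bow} E.~Blais, R.~O'Donnell and K.~Wimmer, Polynomial regression under
arbitrary product distributions, {\em Machine Learning} {\bf 80} (2010).
\bibitem{dep} B.~Dembin, D.~Elboim and R.~Peled, Coalescence of geodesics and the
BKS midpoint problem in planar first-passage percolation, arXiv:2204.02332.
\bibitem{gh} S.~Ganguly and A.~Hammond, Stability and chaos in dynamical last
passage percolation, arXiv:2010.05837.
\bibitem{kammoun} M.~S.~Kammoun, Monotonous subsequences and the descent process
of invariant random permutations, {\em Electron.\ J.~Probab.} {\bf 23} (2018).
\bibitem{kw} M.~Karchmer and A.~Wigderson, Monotone circuits for connectivity
require super-logarithmic depth, {\em SIAM J.~Discrete Math.} {\bf 3}, 255 (1990).
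\bibitem{klp} G.~Kuperberg, S.~Lovett and R.~Peled, Probabilistic existence of
regular combinatorial structures, arXiv:1302.4295.
\bibitem{lmn} N.~Linial, Y.~Mansour and N.~Nisan, Constant depth circuits,
Fourier transform, and learnability, {\em J.~ACM} {\bf 40}, 607 (1993).
\bibitem{mvv} K.~Mulmuley, U.~Vazirani and V.~Vazirani, Matching is as easy as
matrix inversion, {\em Combinatorica} {\bf 7}, 105 (1987).
\bibitem{odonnell} R.~O'Donnell, {\em Analysis of Boolean Functions}
(Cambridge University Press, 2014).
\bibitem{razborov} A.~Razborov, A simple proof of Bazzi's theorem,
{\em ACM Trans.\ Comput.\ Theory} {\bf 1} (2009).
\bibitem{savitch} W.~Savitch, Relationships between nondeterministic and
deterministic tape complexities, {\em J.~Comput.\ System Sci.} {\bf 4}, 177 (1970).
\bibitem{talagrand} M.~Talagrand, Concentration of measure and isoperimetric
inequalities in product spaces, {\em Publ.\ Math.\ IH\'ES} {\bf 81}, 73 (1995).
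\bibitem{airy} C.~A.~Tracy and H.~Widom, Level-spacing distributions and the Airy
kernel, {\em Commun.\ Math.\ Phys.} {\bf 159}, 151 (1994).
\bibitem{tw} C.~A.~Tracy and H.~Widom, Universality of the distribution functions
of random matrix theory, arXiv:solv-int/9901003.
\end{thebibliography}

\end{document}
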